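# A linear multifractal spectrum for the invariant density of two coupled bit shift maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary density of two coupled bit shift maps on the synchronization manifold, which Jalla and Kolwankar found numerically to be multifractal. We prove that it is multifractal for almost every sufficiently small coupling $\epsilon$. Its spectrum is exactly $D(h)=h\log(2-4\epsilon)/\log(4-8\epsilon)$ on an interval of exponents that tends to $[0,4/3)$ as $\epsilon\to0$. For larger exponents we obtain bounds on the cumulative spectrum which meet in this limit. The spectrum is produced by a dense set of jumps and by the different rates at which they approach a point.

## I. Introduction

Coupled chaotic maps are basic models of synchronization [1]. Below the synchronization threshold their statistics are described by a stationary density. For two coupled bit shift maps, the existence and uniqueness of this density are known [2,3], but much less is known about its regularity.

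The irregularity of a function is described by its multifractal spectrum $D(h)$, the Hausdorff dimension of the set of points with Hölder exponent $h$. Following work of Jost and Kolwankar on tent maps [4], Jalla and Kolwankar [5] estimated this spectrum for coupled tent and bit shift maps, using wavelet leaders. They found nontrivial spectra passing through the origin. They also showed that Jaffard's theory of self-similar functions [6] does not account for them, and noted that the inverse branches overlap and are anisotropic. We know of no proof of multifractality for any of these systems.

Here we give a proof for the symmetric bit shift map, together with a formula. The mechanism is the one found by Jaffard for Lévy processes [7]: the exponent at a point is set by how well jumps approximate it. Our jumps are deterministic, and the main task is to show that they are numerous and well spread.

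For this we average over the parameter, as in the transversality method [8] and in the work of Persson and Reeve on approximation by $\lambda$-expansions [9]. We also adapt the scale-by-scale use of Marstrand's projection argument by Peres and Shmerkin [10], and Córdoba's counting of intersections by angle [11]. We quote a theorem of Saussol [12] and a mass transference principle [13–15], and state both where they are used.

## II. Multifractal nature of the invariant density

Let $f(x)=2x \bmod 1$. On $\Omega=[0,1]^2$ consider
$$T(x,y)=\big((1-\epsilon)f(x)+\epsilon f(y),\ \epsilon f(x)+(1-\epsilon)f(y)\big),\qquad 0<\epsilon<\tfrac14 .$$
Put
$$\beta=2-4\epsilon,\qquad t=1/\beta,\qquad u=x+y-1,\qquad z=\frac{x-y}{1-2\epsilon}.$$
In the coordinates $(u,z)$ the synchronization manifold is $z=0$. The discontinuity lines $z=\pm2tu$ cut $\Omega$ into four quarters, and each is mapped onto $R=\{|u|+|z|<1\}$. The inverse branches are
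$$S_{(a,b)}(u,z)=\Big(\frac{u+a}{2},\ t(z+b)\Big),\qquad (a,b)\in\mathcal A=\{(\pm1,0),(0,\pm1)\}.$$
The Frobenius–Perron operator is therefore
$$P\phi=\frac{1_R}{2\beta}\sum_{d\in\mathcal A}\phi\circ S_d .$$

To fix pointwise values, we let $R$, and every polygon whose indicator we use, contain the left but not the right end of each horizontal chord. The uniform density on $\Omega$ becomes $\rho_0=\frac12 1_R$ after one step. By Lemma 1 below, $\rho_n=P^n\rho_0$ converges uniformly to a stationary density $\rho$. Thus the section $\rho(u,0)$ studied in [5] is well defined.

For $|u|<1$, let $h(u)$ be the supremum of the $h\ge0$ such that $\rho(u',0)$ differs from some polynomial by $O(|u'-u|^h)$ near $u$. Set
$$D(h)=\dim_H\{u:h(u)=h\},\qquad D_{\le}(h)=\dim_H\{u:h(u)\le h\}.$$

## Results

**Theorem 1.** *For every $\kappa\in(0,1)$ there is $\epsilon_0>0$ such that, for Lebesgue almost every $\epsilon\in(0,\epsilon_0)$,*
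$$D(h)=sh\quad\text{for all } 0\le h\le \tfrac43-\kappa,\qquad\text{where } s=\frac{\log(2-4\epsilon)}{\log(4-8\epsilon)} .\tag{1}$$
*For the same couplings and all $h\geq0$,*
$$(1-\kappa)\min(sh,1)\le D_\le(h)\le sh .\tag{2}$$

Taking $\kappa<1/3$, we see that every exponent in $[0,1]$ occurs, on a set of exactly known dimension. By (2), the exponent exceeds 2 at almost every point. A weaker upper bound holds for every coupling below the synchronization threshold.

**Theorem 2.** *For every $\epsilon\in(0,1/4)$ and $h\ge 0$, we have $D_\le(h)\le h\log 2/\log(4-8\epsilon)$.*

## III. Mathematical Analysis

### A. The density and its jumps

For a word $w=w_1\dots w_n$ with $w_i=(a_i,b_i)\in\mathcal A$, put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$. The *orbit* of $w$ ending at $X$ consists of the points $X_i=(u_i,z_i)$ with $X_n=X$ and $X_{i-1}=S_{w_i}X_i$. They are locally Lipschitz in $(t,X)$, uniformly in $w$. We call $w$ *admissible* at $X$ if $X_1,\dots,X_n\in R$. Then
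$$P^n\phi(X)=(2\beta)^{-n}\sum_{w\text{ admissible}}\phi(X_0).$$

The *cylinders* $C_w=\bigcap_{k=1}^nS_{w_1\dots w_k}(\operatorname{int}R)$ of length $n$ are disjoint convex polygons. Their sides have slopes $\pm(2t)^k$ with $1\le k\le n$. Hence a point lies in the closures of at most $4n$ of them.

**Lemma 1.** *For each $t\in(1/2,1)$ there are a bounded density $\rho=P\rho$ and constants $C$ and $\vartheta<1$ such that*
$$\big|P^n1_\Sigma-|\Sigma|\,\rho\big|\le C\vartheta^n\tag{3}$$
*everywhere, for every convex polygon $\Sigma\subset\Omega$ without horizontal sides. Moreover, $\rho$ has a positive lower bound on $R\cap\{|z|\le1/2\}$.*

*Proof.* We use the following case of Saussol's theorem [12]. Suppose a piecewise affine map with finitely many polygonal pieces has inverse branches contracting by $\sigma<1$. Suppose at most $Y$ sides meet at a point, counted with multiplicity, and
$$\sigma+\frac{8Y\sigma}{\pi(1-\sigma)}<1 .$$
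Then some power of the transfer operator has finitely many bounded fixed densities, carried by disjoint sets and each bounded below on a disc, with the following property. Under this power, the indicator of any convex set converges in $L^\infty$ to a linear combination of them, at a uniform exponential rate.

The hypothesis holds for $T^N$ with $N$ large, since $\sigma=t^N$ and $Y\le8N$. We show that there is only one fixed density.

A disc contains a vertical segment with dyadic $u$, and part of this segment is eventually mapped into $u=0$. There its length grows by the factor $\beta$ until it contains $O=(0,0)$ in its interior. So some image of the disc contains a neighbourhood of $O$. This neighbourhood contains $(2^{-j},0)$ for all large $j$, and that point reaches $O$ in exactly $j$ steps without meeting a discontinuity earlier. Thus every sufficiently late image of the disc contains a neighbourhood of $O$. All the fixed densities are therefore positive near $O$, so there is only one.

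This proves (3) almost everywhere. Each $P^n1_\Sigma$ is constant on a small sector pointing to the right from any given point, including that point. The Cauchy estimates for these functions therefore hold everywhere. So does (3), and so do almost everywhere lower bounds for $\rho$ on open sets.

Every $(u,0)$ with $|u|<1$ has preimages on $z=0$ arbitrarily near $O$. By compactness, $\rho$ is bounded below near $[-\frac12,\frac12]\times\{0\}$. Starting in $R\cap\{|z|\le\frac12\}$, repeatedly apply $S_{(a,0)}$ with $au\le0$. This stays in $R$ and reaches that neighbourhood in a bounded number of steps, which proves the last claim. ∎

A *crossing of generation $n$ at $u\in(-1,1)$* is a word $w$ of length $n$ with $X_0=S_w(u,0)\in\partial R\cap\overline{C_w}$. Let $N_n$ be the number of such pairs $(w,u)$. By symmetry it suffices to count those on the side $\Gamma$ of $R$ where $u+z=1$. These occur at
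$$u_w(t)=2^n\big(1-F_w(t)\big),\qquad F_w(t)=\sum_{i=1}^n\big(a_i2^{-i}+b_it^i\big).$$
Write $\Gamma_0=\Gamma\cap\{0<z<1/2\}$.

**Lemma 2.** *(a) $|\rho(u',0)-\rho(u,0)|\le C\sum(2\beta)^{-n}$, where the sum is over the crossings in $[u,u']$ and $n$ is the generation.*

*(b) If $t$ is transcendental, a crossing of generation $n$ with $X_0\in\Gamma_0$ gives a jump of $\rho(\cdot,0)$ of size at least $c(t)(2\beta)^{-n}$.*

*Proof.* (a) Suppose a word is counted in $\rho_m(\cdot,0)$ on just one side of a point. Then one of its tails is a crossing at that point. The words with a given tail of length $n$ have total weight at most $(2\beta)^{-n}\sup\rho_{m-n}$. Sum over the crossings and let $m\to\infty$.

(b) Suppose $S_w(u,0)=(u_0,z_0)\in\partial R$, so that $u_0=\sigma(1-|z_0|)$ with $\sigma=\pm1$. Not all $b_i$ vanish, since $|u_0|<1$. Modulo 1,
$$-u\equiv2^n\sigma|z_0|=\pm2^n\sum b_it^i .$$
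By transcendence, $u$ determines $n$, the number $\sigma|z_0|$, and the sequence $(b_i)$ up to a common sign. It then determines $u_0$ and $(a_i)$.

So only $w$ and its mirror image under $z\mapsto-z$ send $(u,0)$ to $\partial R$. They contribute with the same sign. The jump has size $2(2\beta)^{-n}$ times the left limit of $\rho$ at $X_0$, and Lemma 1 bounds this limit below. ∎

### B. Counting words

Fix $\kappa$. We take $\tau>0$ small in terms of $\kappa$, and then $t_1>1/2$ close to $1/2$ in terms of $\tau$. Unless stated otherwise, $t\in(1/2,t_1)$.

We write $A\preceq B$ if $A\le2^{C\tau n}B$ for large $n$, with $C$ absolute. In particular $2^n\preceq\beta^n$. Other constants $c,C$, and those implied by $\asymp$ and $O$, do not depend on $n$. For a base parameter $t_0$ put
$$\beta_0=1/t_0,\qquad r=e^{-\sqrt n},\qquad J=[t_0-r,t_0+r].$$
On the doubled interval $2J$ we have $\beta^k\asymp\beta_0^k$ for $k\le n$.

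**Lemma 3.** *(a) Let $\Lambda$ be a line of slope at most 1 in absolute value. Consider the words of length $n$ having an orbit with $\operatorname{dist}(X_0,\Lambda)\le\delta$ and $\operatorname{dist}(X_i,R)\le1/n$ for $i\geq1$. Their number is at most $C2^n(1+\beta^n\delta)$, with $C$ locally uniform in $t$.*

*(b) For every $t\in(1/2,1)$, we have $N_n\le C2^n$.*

*Proof.* (a) By subdividing the strip we may assume $\delta\le c\beta^{-n}$, with $c$ small. Slide $X_0$ vertically onto $\Lambda$. The new orbit has $\operatorname{dist}(X_i,R)\le\mu_i=1/n+2c\beta^{i-n}$. The $\mu_i$ are small and have bounded sum.

For each word of length $k$, the possible points $X_k$ form a segment of slope at most 1 in absolute value. Let $p_k$ be the number of nonempty segments and $l_k$ their total horizontal length. A point has two possible next symbols only within $\mu_{k+1}$ of a discontinuity line. These lines have slopes $\pm2t$ with $2t>1$, so
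$$l_{k+1}\le2l_k+C\mu_{k+1}p_k .$$

At $t=1/2$ the squares $S_w\overline R$ with $|w|=3$ tile $\Omega$. For $t$ near $1/2$, a small set therefore meets at most four of their small neighbourhoods. Cutting the segments into short pieces gives
$$p_{k+3}\le4(p_k+Cl_k).$$
Since $4<2^3$, we get $2^{-k}p_k\le C(1+\max_{i\le k}2^{-i}l_i)$. Gronwall's inequality now gives $l_k,p_k\le C2^k$.

(b) Use instead the segments $S_w^{-1}(\Gamma\cap\overline{C_w})$. The sets $\Gamma\cap\overline{C_w}$ overlap only in points, so $l_k\le2^k$. At most 20 closed cylinders of length 5 meet at a point, so $p_{k+5}\le20(p_k+Cl_k)$. As $20<2^5$, the claim follows. ∎

The next lemma limits the number of jumps that move at nearly the same speed as $t$ varies. Write $F^p_w=\sum_{i>p}(a_i2^{-i}+b_it^i)$.

**Lemma 4.** *Let $0\le p\le j\le n$, and let $I,I'$ be intervals with $|I|\preceq2^{-n}$ and $|I'|\preceq2^{-j}$. Consider the tails $w_{p+1}\dots w_n$ with $F^p_w(t)\in I$.*

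*(a) Their number is $\preceq2^{n-p}$.*

*(b) The number that also satisfy $(F_w^p)'(t)\in I'$ is $\preceq2^{n-p-0.3(j-p)}$.*

*(c) For each $t_0$ there is a set of words of length $n$, called typical, omitting only $o(r(2\beta_0)^n)$ words, with the following property. For all $t\in J$ and all $p,j,I,I'$, the count in (b) among tails of typical words is $\preceq2^{n-j}$.*

*Proof.* We may assume $|I|=2^{-n}$ and $|I'|=2^{-j}$. We reveal the digits in blocks of length $L$, where $L$ is large in terms of $\tau$ and is chosen before $t_1$. An absolute constant factor per block, or a free guess of $O(\tau n)$ symbols, costs a factor $\preceq1$.

For $b\in\{0,\pm1\}^L$ put $U(b)=\sum b_i2^{-i}$ and $V(b)=\sum ib_i2^{-i}$. Both lie in $2^{-L}\mathbb Z$. Three facts hold for every length $L$.

- **(F1)** A block of symbols is determined by $(U(a),U(b))$, because $a_i\pm b_i\in\{-1,1\}$.
- **(F2)** The largest multiplicity $m_L$ of a value of $U$ is at most $C2^{0.7L}$. Indeed, an even value of $2^LU$ forces the last digit. An odd value allows two last digits, and one of them forces the preceding digit. So $m_L\le m_{L-1}+m_{L-2}$.
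- **(F3)** The map $b\mapsto(U(b),V(b))$ is injective. Otherwise a nonzero integer polynomial with coefficients in $[-2,2]$ would have a double root at $1/2$. By Gauss's lemma its leading coefficient would be divisible by 4.

(a) Suppose the symbols up to position $k\le n-L$ are known. For the next block, $(2t)^{-k}U(a)+U(b)$ is then known within $O(2^{-L})$. By (F1) there are $O(2^L)$ choices for this block.

(b) Suppose the $b_i$ are known for $i\le k$, where $\sqrt n\le k\le j-L$. The derivative determines $\sum_{i\ge1}(1+i/k)b_{k+i}t^i$ within $2^{-L}$. So it determines $U(b)$ for the next block within $O(2^{-L})$. By (F2) there are $\preceq2^{0.7(j-p)}$ choices of $b_{p+1},\dots,b_j$.

Given these, $\sum_{p<i\le j}a_i2^{-i}$ is known within $Ct^j\preceq2^{-j}$. By (F1) this leaves $\preceq1$ choices of $a_{p+1},\dots,a_j$. By (a), the remaining symbols have $\preceq2^{n-j}$ choices.

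(c) *A projection estimate.* Call a block in $\{0,\pm1\}^L$ balanced if each final segment, of length $m$ say, has $m/2$ zeros up to an error $\tau L$. For $\lambda\in[1,2]$, call two pairs of balanced blocks $(a,b)$ and $(\tilde a,\tilde b)$ *confusable* if $a$ and $\tilde a$ have the same zeros and
$$|U(b)-U(\tilde b)|\le L^22^{-L},\qquad \big|V(b)-V(\tilde b)-\lambda\big(U(a)-U(\tilde a)\big)\big|\le L^22^{-L}.$$

Fix $(a,b)$, and consider its possible partners with $\max(|U(a)-U(\tilde a)|,2^{-L})\asymp2^{-i}$, where $0\le i\le L$. Put $m=L-i$.

- The first $i$ digits of $\tilde a$ have $O(1)$ choices. The others have at most $2^{m/2+\tau L}$.
- By (F3), the first $i$ digits of $\tilde b$ have $L^{O(1)}$ choices.
- The other $m$ digits of $\tilde b$ then have $L^{O(1)}$ possible values of $U$. By (F1), each value belongs to at most $2^{m+1}$ words of length $m$. Each balanced choice of digits accounts for at least $2^{m/2-\tau L}$ of these words. So there are at most $L^{O(1)}2^{m/2+\tau L}$ choices.
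- Each partner is confusable with $(a,b)$ on a set of $\lambda$ of measure $O(L^22^{-m})$.

The mean number of partners is thus at most $L^{O(1)}2^{2\tau L}$.

Call $(a,b)$ $\lambda$-*bad* if one of its blocks is unbalanced or if it has more than $2^{3\tau L}$ partners. Let $\pi(\lambda)$ be the probability of this when the digits are independent and equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Then $\pi$ is a step function. By the law of large numbers and Markov's inequality, $\int_1^2\pi<\tau/10$ for large $L$.

*Typical words.* For multiples $k$ of $L$ in $[\sqrt n,n-L]$, write
$$k\beta_0^k=\lambda_k2^{l(k)},\qquad \lambda_k\in[1,2),\quad l(k)\in\mathbb Z .$$
For large $n$ we have $l(k)+L\le k$ and $l(k+L)-l(k)\in\{L-1,L\}$. Call step $k$ bad if the pair of blocks $(a_{l(k)+i})_{i\le L}$, $(b_{k+i})_{i\le L}$ is $\lambda_k$-bad. For a uniformly random word this has probability $\pi(\lambda_k)$.

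The numbers $\log_2\lambda_k$ move around the circle by the small nonzero step $-L\log_2(2t_0)+o(1)$. By Riemann sums, the average of $\pi(\lambda_k)$ is below $\tau/2$ for large $n$.

Each step shares positions with boundedly many others. The steps therefore split into boundedly many classes, each consisting of independent events. By Hoeffding's inequality, more than $\tau n/L$ steps are bad with probability at most $Ce^{-cn}$, where $c$ depends only on $\tau$ and $L$. All other words are called typical. Since $4^n=(2t_0)^n(2\beta_0)^n$, the number omitted is as stated once $t_1$ is close enough to $1/2$.

*The count.* Prescribe the set of bad steps, in at most $2^{n/L}$ ways. Guess the $O(\tau n)$ symbols between $p$ and the first step $k$ with $l(k)\ge p$.

Suppose that the $b_i$ are known up to $k\le j-\sqrt n$, and the $a_i$ up to $l=l(k)$. Up to known terms,
$$\beta^kF^p_w=\sum_{i\geq1}b_{k+i}t^i+O(1/k),$$
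$$\beta^k\big(t(F_w^p)'-kF^p_w\big)=\sum_{i\geq1}ib_{k+i}t^i-(\lambda_k+o(1))\sum_{i\geq1}a_{l+i}2^{-i}.$$
The left sides are known within $2^{-L}$. The zeros of the next $a$-block are known, because $l+L\le k$. Truncating the sums and replacing $t$ by $1/2$ makes an error $O(L2^{-L})$. Hence any two balanced continuations are confusable.

There are thus at most $2^{3\tau L}$ continuations at a good step, and at most $9^L$ at a bad one. This gives $\preceq1$ choices of $b_{p+1},\dots,b_j$. We finish as in (b). ∎

### C. The upper bounds

We use the following elementary fact twice.

**(E)** Let $|g''|\le C$ and $2\delta\le\delta_1\le\sigma^3$, with $\sigma$ small. Suppose $|g(t')|\le\delta$ and $v=|g'(t')|\geq\sigma$. Then the component of $\{|g|\le\delta_1\}$ containing $t'$ has length $\asymp\delta_1/v\le\sigma^2$. It meets $\{|g|\le\delta\}$ in an interval of length $O(\delta/v)$.

This holds because $|g'|\asymp v$ within distance $c\sigma$ of $t'$.

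**Lemma 5.** *For almost every $t\in(1/2,t_1)$, we have $N_n\le C(t)n^2\beta^n$.*

*Proof.* Put $\sigma=2^{-n/4}$. By Lemma 4(b), the number of crossings on $\Gamma$ with $|F_w'|<\sigma$ is $\preceq2^{0.925n}$. This is at most $\beta^n$ for large $n$.

For the other crossings, take a parameter interval $I$ of length $1/n$ in a compact subset of $(1/2,t_1)$. On $2I$, the quantity $\beta^n$ is constant up to a bounded factor. Apply (E) to $g=F_w-1$, with $\delta=2^{-n}$ and $\delta_1\asymp\beta^{-n}$.

Throughout each resulting component, $w$ has an orbit that starts within $2\delta_1$ of the line $u+z=1$ and stays within $1/n$ of $R$. By Lemma 3(a), each parameter lies in at most $C2^n$ of these components. The integral over $I$ of the number of these crossings is therefore at most
$$C(\delta/\delta_1)2^n|I|\asymp\beta^n|I|.$$
Hence $\sum_n n^{-2}\beta^{-n}N_n$ is locally integrable, and so is finite almost everywhere. ∎

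*Proof of Theorem 2 and of the upper bound in (2).* Suppose $N_n\le Cn^2B^n$ with $1<B<2\beta$, and take $p\in(\log B/\log2\beta,1)$. Give each crossing of generation $n$ the mass $(2\beta)^{-np}$. The resulting measure $\nu$ is finite, and Lemma 2(a) gives
$$|\rho(u',0)-\rho(u,0)|^p\le C\nu([u,u']).$$
If $h(u)\le h$, the lower local dimension of $\nu$ at $u$ is therefore at most $ph$. By the Vitali covering lemma, such points form a set of dimension at most $ph$. Thus $D_\le(h)\le h\log B/\log2\beta$. Lemma 3(b) allows $B=2$, and Lemma 5 allows $B=\beta$. ∎

### D. Abundance of jumps

Fix $t_0\in(1/2,t_1)$. All but countably many points of $\Gamma_0$ have forward orbits avoiding the discontinuity lines. Their infinite itineraries satisfy $F_w(t_0)=1$.

Some such point $Y$ has $F'_w(t_0)\neq0$. Otherwise their prefixes of length $n$ would all satisfy $|F_w-1|,|F'_w|\preceq2^{-n}$. There are at least $c2^n$ such prefixes, because cylinders have width at most $2^{1-n}$. This would contradict Lemma 4(b).

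Fix a long prefix $\omega_0$ of the itinerary of $Y$. For large $n$, every word beginning with $\omega_0$ satisfies
$$|F_w'|\asymp1\quad\text{on }2J.\tag{4}$$
Let $\mathcal V$ be the set of typical words of length $n$ that begin with $\omega_0$ and are admissible, for the parameter $t_0$, at some point of $z=0$. Put
$$q=2^{-n/50},\qquad M=q\beta_0^n .$$

**Lemma 6.** *For all but countably many $u\in(-1,1)$ there is $c>0$ with the following property. For all large $n$, and for $t$ in a subset of $J$ of measure at least $cr$, at least $cM$ words of $\mathcal V$ are crossings in $[u-q,u+q]$ with $X_0\in\Gamma_0$.*

*Proof.* Let $X=(u,0)$. Excluding countably many $u$, we assume that no $S_wX$ lies on $\partial R$ for the parameter $t_0$.

*First moment.* Let $\Sigma\subset R\cap C_{\omega_0}$ be a rectangle of width $c'r$, with $c'$ small, whose long side is a fixed compact segment of $\Gamma_0$ around $Y$. By Lemma 1, the number of words admissible at $X$ with $X_0\in\Sigma$ is $\asymp r(2\beta_0)^n$.

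Let $E$ be the part of $R$ within $C_1r$ of $\partial R$, with $C_1$ large. Discard the words with $X_k\in E$ for some $k\geq1$. By (3), the number discarded at time $k$, divided by $(2\beta_0)^n$, is
$$P^{n-k}(1_EP^k1_\Sigma)(X)\le C(r+\vartheta^k)(r+\vartheta^{n-k}).$$
The sum over $K\le k\le n-K$ is at most $C\vartheta^Kr+o(r)$. For fixed $n-k$ the term vanishes when $n$ is large, by the choice of $u$. For fixed $k\ge1$ it is $O(r^2)$ by (3), since $X_0$ then lies in finitely many intersections of transversal strips of width $O(r)$. As $K$ is arbitrary, the discarded proportion is $o(1)$.

Discard also the atypical words. There remains a set $\mathcal W\subset\mathcal V$ with $|\mathcal W|\asymp r(2\beta_0)^n$. Since $q=o(r)$, the points $X_1,\dots,X_n$ of these orbits stay in the interior of $R$ for all $t\in2J$ and all end points within $q$ of $X$.

By (4), for $w\in\mathcal W$ the set $J_w=\{t\in J:|u_w(t)-u|\le q\}$ is an interval of length $\asymp2^{-n}q$. On it, $w$ is a crossing of the required kind. So $Z(t)=\#\{w\in\mathcal W:t\in J_w\}$ satisfies
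$$\int_JZ\asymp Mr.\tag{5}$$

*Second moment.* Let $k=\lceil2n/3\rceil$ and $m=n-k$. Write $Z=\sum Z_\omega$ according to the prefix $\omega$ of length $k$. By Lemma 3(a), at most $C2^k$ terms are nonzero, so $Z^2\le C2^k\sum Z_\omega^2$. We claim that
$$\int_J\sum_\omega Z_\omega^2\le C2^{-k}M^2r.\tag{6}$$

For a pair $w=\omega\xi$, $w'=\omega\xi'$ in $\mathcal W$, with orbits ending at $X$, put
$$g(t)=\beta^k(F_w-F_{w'})=z_k-z'_k+(2t)^{-k}(u_k-u'_k).$$
This function depends only on $\xi$ and $\xi'$, and its first two derivatives are bounded. On $J_w\cap J_{w'}$ we have $|g|\le\delta:=C\beta_0^k2^{-n}q$. Put $\sigma=2^{-n/10}$ and $\delta_1=\sigma^3$. For large $n$,
$$2\delta\le\delta_1,\qquad\beta^k\delta\geq1,\qquad\beta^m\delta_1\geq1 .$$

Suppose first that $|g'(t)|<\sigma$, which includes the case $w'=w$. Then $|F'_w-F'_{w'}|\preceq2^{-k-n/10}$. By Lemma 4(b), each $w$ has $\preceq2^{m-0.03n}$ such partners, which is fewer than $2^{-k}M$. By (5), these pairs satisfy the bound (6).

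For the other pairs, fix $\xi,\xi'$ and one component given by (E), with its point $t'$ and slope $v$. If a prefix $\omega$ contributes on this component, then at the parameter $t'$ its orbit starts within $O(\delta/v)$ of the line $u+z=1$. By Lemma 3(a) there are at most $C(2\beta_0)^k\delta/v$ such prefixes. Each contributes at most $C2^{-n}q$.

The component has length $\asymp\delta_1/v$ and lies in $2J$. Summing over components, the total contribution is at most
$$C(2\beta_0)^k2^{-n}q\,\frac{\delta}{\delta_1}\int_{2J}\#\{(\xi,\xi'):|g(t)|\le\delta_1\}\,dt .$$
By Lemma 3(a) there are at most $C(2\beta_0)^m$ tails $\xi$. For each of them the condition confines $S_{\xi'}X$ to a strip, which leaves at most $C(2\beta_0)^m\delta_1$ tails $\xi'$. The total is thus at most
$$C(2\beta_0)^{k+2m}2^{-n}q\,\delta\, r\asymp2^{-k}M^2r .$$

This proves (6), and hence $\int_JZ^2\le CM^2r$. The lemma follows from (5) and the Paley–Zygmund inequality. ∎

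### E. Separation of jumps

Two jumps may have the same position and speed at some parameter. We first bound the order of such a contact.

**Lemma 7.** *If $\omega_0$ is long enough, the following holds for large $n$. Let the $b$-digits of $w,w'\in\mathcal V$ first differ at position $k+1$, and put $G=F_w-F_{w'}$. Then either $|G'|\geq ct_0^k$ on all of $J$, or $|G''|\geq ct_0^k$ on all of $J$.*

*Proof.* We work at $t=t_0$. Put $e_i=b_{k+i}-b'_{k+i}$ and $d_i=z_{k+i}-z'_{k+i}$, both taken to be zero beyond the end of the words. Let $d(t)=\sum e_it^i$. Then
$$d=d_0,\qquad td'=\sum_{i\geq0}t^id_i,\qquad d_{i+1}=\beta d_i-e_{i+1}.$$
Admissibility gives $|d_i|\le2$ and $b_{i+1}z_i\geq0$. In particular, $e_{i+1}=2$ forces $d_i\geq0$.

Assume by symmetry that $e_1<0$, and suppose $|d_0|$ is small in terms of $t_0$. The following estimates hold up to $O(|d_0|)$. We have $d_1\geq1$. Unless $(e_1,e_2)=(-1,2)$, we also have $d_2\geq\beta-1$, and so
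$$d'\geq1+t(\beta-1)-\frac{2t^2}{1-t}.$$
In the remaining case $d_2=\beta-2<0$. Then $e_3\le1$, and so
$$d'\geq1+t(\beta-2)+t^2(\beta^2-2\beta-1)-\frac{2t^3}{1-t}.$$
At $t=1/2$ these bounds equal $1/2$ and $1/4$. Hence $\max(|d|,|d'|)\geq c(t_0)$.

Now $G$ equals $t^kd$ plus a constant. Therefore
$$tG'=t^k(kd+td'),\qquad t^2G''-(k-1)tG'=t^k\big((k+1)td'+t^2d''\big).$$
If $|G'|,|G''|\le c't^k$, these identities give $|d|+|d'|\le C(c'+1/k)$. As $k\geq|\omega_0|$, this is impossible when $c'$ is small and $\omega_0$ is long. The bound at $t_0$ extends to $J$, because $|G''|,|G'''|\le Cn^3t^k$ and $n^3r\to0$. ∎

Let $\Pi(t,\delta)$ be the number of ordered pairs of distinct words in $\mathcal V$ with $|u_w(t)|,|u_{w'}(t)|\le1$ and $|u_w(t)-u_{w'}(t)|\le\delta$. Put $\delta_*=2^{-(3/2+\kappa)n}$.

**Lemma 8.** *We have*
$$\int_J\Pi(t,\delta)\,dt\preceq4^n\delta\quad(2^{-n}\le\delta\le1),\qquad \int_J\Pi(t,\delta_*)\,dt\preceq2^{(1-\kappa/4)n}.$$

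*Proof.* Cut $J$ into cells of length $\asymp2^{-n}$. A word counted somewhere in a cell has $|F_w-1|\le C2^{-n}$ throughout it, and $F_w'$ varies there by $O(2^{-n})$.

By Lemma 4(a,c), each cell has $\preceq2^{2n-j}$ pairs with $|G'|\asymp2^{-j}\gg2^{-n}$. Each of them is counted on a fraction $O(2^j\delta)$ of the cell. These pairs contribute $\preceq4^n\delta$, for every $\delta>0$.

The remaining pairs have $|G|,|G'|\le C2^{-n}$ on the cell. We call them tangent. Each cell has $\preceq2^n$ of them, which proves the first estimate.

For the second estimate only tangent pairs need attention. Distinct words with the same $b$-digits have $|u_w-u_{w'}|\geq2$ and are not counted. For the others, let $k$ be as in Lemma 7 and put $m=n-k$. By that lemma, the set $\{t\in J:|G|\le2^{-n}\delta_*\}$ consists of at most two intervals of length $O(\sqrt{2^{-m}\delta_*})$.

If $k\le(1+\kappa)n/2$, these intervals occupy a fraction $O(2^{-\kappa n/4})$ of a cell. This gives the required bound.

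Now fix $k>(1+\kappa)n/2$. The function $G$ is determined by the two tails $\xi,\xi'$ after position $k$ and by $e=\sum_{i\le k}(a_i-a_i')2^{-i}$. Since $e\in2^{-k}\mathbb Z$ and $|e|\le Ct^k$, there are $\preceq1$ values of $e$.

Cover $J$ by at most $2^m$ subintervals of length at most $2^{-m}$. If a pair is tangent somewhere in one of them, then $|G|,|G'|\preceq2^{-n}$ at its midpoint, because $|G'|,|G''|\le Cn^2t^k$. Given the subinterval, $\xi$ and $e$, Lemma 4(c) leaves $\preceq1$ choices of $\xi'$. So $\preceq8^m$ triples $(\xi,\xi',e)$ occur.

For each triple, cover the relevant parameters by $O(1+2^k\sqrt{2^{-m}\delta_*})$ intervals of length at most $2^{-k}$. In each interval, Lemma 4(a) allows $\preceq2^k$ prefixes for $w$. This prefix and $e$ determine the prefix of $w'$. By (4), each pair is counted on a set of measure $O(2^{-n})$. The total is
$$\preceq8^m2^{k-n}\Big(1+2^k\sqrt{2^{-m}\delta_*}\Big)=4^m+2^{n+m/2}\sqrt{\delta_*}\le2^{(1-\kappa)n}+2^{n/2}.$$
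Summing over $k$ completes the proof. ∎

### F. The lower bounds

Let $C_0$ be a large absolute constant. Call $(t,u)$ *$n$-rich* if $[u-q,u+q]$ contains a set of at least $n^{-1/2}q\beta^n$ points such that:

1. each point is the location of a crossing of generation $n$ with $X_0\in\Gamma_0$;
2. distinct points are more than $\delta_*$ apart;
3. for each $\delta\geq2^{-n}$, at most $2^{C_0\tau n}q\beta^{2n}\delta$ pairs of distinct points are within $\delta$ of each other.

This is a Borel condition, and it does not refer to $t_0$.

**Lemma 9.** *Almost every $(t,u)\in(1/2,t_1)\times(-1,1)$ is $n$-rich for infinitely many $n$.*

*Proof.* Fix $t_0$. Let $\Pi_u$ count those pairs in $\Pi$ with $|u_w-u|\le q$, so that $\int\Pi_u\,du\le2q\Pi$. Apply Lemma 8, Markov's inequality and the Borel–Cantelli lemma, using dyadic values of $\delta$. For almost every $u$ and all large $n$ we obtain
$$\Pi_u(t,\delta)\preceq q4^n\delta\quad(\delta\geq2^{-n}),\qquad\Pi_u(t,\delta_*)\preceq q2^{(1-\kappa/4)n},$$
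for all $t\in J$ outside a set of measure $o(r)$.

The second count is $o(M)$ when $\tau$ is small. From the $cM$ crossings of Lemma 6 we can therefore delete those having a neighbour within $\delta_*$. It follows that, for almost every $u$, the $n$-rich parameters occupy a proportion of $J$ that stays bounded below as $n\to\infty$.

By Fubini's theorem, for almost every $u$ this holds at almost every $t_0$. For such $u$ and any $N$, consider the parameters that are not $n$-rich for any $n\geq N$. Almost no $t_0$ is a density point of this set, so it is null by Lebesgue's density theorem. ∎

We use the following mass transference principle, due to Koivusalo and Rams [13] for dimension and to Zhong [14] for measure; see also [15]. Let $0<\alpha<1$. Let $B_i$ be subintervals of a bounded interval, with $|B_i|\to0$ and $\limsup B_i$ of full measure. If open sets $E_i\subset B_i$ have Hausdorff content $\mathcal H^\alpha_\infty(E_i)\geq c|B_i|$, then $\mathcal H^\alpha(\limsup E_i)=\infty$.

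*Proof of Theorem 1.* Take a transcendental $t$ which satisfies Lemma 5, and for which almost every $u$ is $n$-rich infinitely often. Almost every $t\in(1/2,t_1)$ qualifies.

For each $n$ choose a finite $q$-net among the $n$-rich points. The intervals $B$ of radius $2q$ around the net points have a limsup set of full measure.

Fix $\alpha\in(0,1)$ and radii $\ell=\ell_n\le q$. In each $B$, let $E$ be the union of the open intervals of radius $\ell$ around the points supplied by richness. Let $\nu$ be the average of the uniform probability measures on these intervals, and put
$$I_\alpha=\iint|x-y|^{-\alpha}\,d\nu(x)\,d\nu(y).$$
Two intervals with centres at distance $\delta$ have mutual energy $O(\max(\ell,\delta)^{-\alpha})$. Summing over dyadic distances and using properties 2 and 3 gives
$$qI_\alpha\le Cn^{1/2}\beta^{-n}\ell^{-\alpha}+Cn2^{C_0\tau n}\Big(q^{1-\alpha}+2^{-n}\max(\ell,\delta_*)^{-\alpha}\Big).\tag{7}$$
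By the Cauchy–Schwarz inequality, $\mathcal H^\alpha_\infty(E)\geq1/I_\alpha$. So whenever the right side of (7) is bounded, the set $W=\limsup E$ has $\mathcal H^\alpha(W)=\infty$.

By Lemma 2(b), a point $u\in W$ lies within $\ell_n$ of a jump of size at least $c(2\beta)^{-n}$ for infinitely many $n$. Subtracting a polynomial does not change a jump. Hence, as in [7],
$$h(u)\le\limsup_{n\to\infty}\frac{n\log2\beta}{\log(1/\ell_n)}\qquad(u\in W).\tag{8}$$

To prove (1), let $0<h\le\frac43-\kappa$ and $\alpha=sh$. Since $s<1/2$, we have $\alpha<2/3$ and $\alpha(\frac32+\kappa)<1-\kappa/12$. Choose $\ell^\alpha=n\beta^{-n}$. Then (7) is bounded, provided $\tau$ is small in terms of $\kappa$. By (8), $h(u)\le h$ on $W$.

By the upper bound in (2), the set $\{u:h(u)<h\}$ is a countable union of sets of dimension less than $\alpha$. It is therefore $\mathcal H^\alpha$-null. Hence $\mathcal H^{sh}\{u:h(u)=h\}=\infty$, and $D(h)=sh$. For $h=0$ the level set contains the jumps, and it has dimension zero by the upper bound.

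To prove the lower bound in (2) for $h>0$, take $\alpha=(1-\kappa)\min(sh,1)$ and $\ell^\alpha=2^{2C_0\tau n}\beta^{-n}$. For $\tau$ small in terms of $\kappa$, (7) is again bounded. On $W$, (8) gives
$$h(u)\le\frac{\alpha\log2\beta}{\log\beta-2C_0\tau\log2}\le\frac{\alpha}{(1-\kappa)s}\le h .$$
Thus $D_\le(h)\geq\alpha$. ∎

## IV. Concluding Discussion

We have proved the multifractality observed in [5] for the symmetric bit shift map at almost every weak coupling. For this map, the proof also explains the features that did not fit the theory of self-similar functions.

The spectrum passes through the origin because the density has jumps. It is nontrivial, although all branches have the same weight, because different points are approached by jumps at different rates. Generation $n$ brings about $\beta^n$ jumps of size $(2\beta)^{-n}$, and the ratio of these exponents is the slope
$$s=\frac12-\frac{\epsilon}{2\ln2}+O(\epsilon^2).$$
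So in the range of (1), and outside a null set of couplings, the spectrum varies smoothly and weakly with $\epsilon$.

We have not estimated $\epsilon_0$, so Theorem 1 is not claimed for the particular couplings simulated in [5]. Theorem 2 does cover them, and shows that any estimate with $D(h)>h$ for this map is a numerical artefact.

Several questions remain open. We expect (1) to hold up to $h=1/s$. The restriction to $h<4/3$ comes from the tangent pairs in Lemma 8, and beyond it we have proved only (2). At algebraic couplings different jumps may coincide and cancel, so the formula may fail there. The tent map and the asymmetric maps need further ideas, since their derivatives are not constant.

## References

1. A. Pikovsky, M. Rosenblum and J. Kurths, *Synchronization: A Universal Concept in Nonlinear Sciences* (Cambridge, 2001).
2. G. Keller, M. Künzle and T. Nowicki, Physica D **59**, 39 (1992).
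3. J. Zhang and Y. Wang, arXiv:2507.14646.
4. J. Jost and K. M. Kolwankar, *Fractal stationary density in coupled maps*, arXiv:nlin/0508017.
5. D. Jalla and K. M. Kolwankar, *Multifractal invariant measures in expanding piecewise linear coupled maps*, arXiv:1708.03125.
6. S. Jaffard, SIAM J. Math. Anal. **28**, 971 (1997).
7. S. Jaffard, Probab. Theory Relat. Fields **114**, 207 (1999).
8. B. Solomyak, Ann. of Math. **142**, 611 (1995).
9. T. Persson and H. W. J. Reeve, arXiv:1202.4904 and arXiv:1302.0954.
10. Y. Peres and P. Shmerkin, Ergodic Theory Dynam. Systems **29**, 201 (2009).
11. A. Córdoba, Amer. J. Math. **99**, 1 (1977).
12. B. Saussol, Israel J. Math. **116**, 223 (2000).
13. H. Koivusalo and M. Rams, *Mass transference principle: from balls to arbitrary shapes*, arXiv:1812.08557.
14. W. Zhong, J. Math. Anal. Appl. **495**, 124691 (2021), Theorem 1.6.
15. Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.
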